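\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{conj*}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\kk}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Ptop}{P^{\mathrm{top}}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\wri}{\operatorname{wr}}
\newcommand{\cl}{\operatorname{cl}}

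\begin{document}

\title{Degenerate positive holonomies and the HOMFLY polynomial of plabic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove the conjecture of Galashin and Lam which identifies the top HOMFLY coefficient of the link of a simple plabic graph with the point count of the cluster variety of its quiver. It fails in both directions, already for quivers of finite and affine type, and the two sides can have different degrees. We also prove a formula for this coefficient that holds for every connected plabic graph. The formula counts sheaves according to how their positive holonomies degenerate.
\end{abstract}

\maketitle

\section{Introduction}

The HOMFLY polynomial of a link is defined by a recursion on diagrams, and nothing in that definition suggests that it should count anything. For many links, however, its extreme coefficient is the number of points of an algebraic variety over a finite field. Contact topology explains why. A cooriented curve in the plane lifts to a Legendrian link in the $3$-sphere, this link has a moduli space of constructible sheaves, and counting these sheaves is governed by a skein relation.

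In the best understood cases the moduli space is a cluster variety. Such a variety is built from a quiver, by starting with an algebraic torus and repeatedly gluing on further tori. A planar graph with black and white vertices, known as a plabic graph, determines both a link and a quiver, so one can ask whether the cluster variety of the quiver always computes the extreme coefficient of the link. The answer depends on what lies outside the initial torus. This article describes that complement and shows that the answer is no.

\subsection{Summary}
A sheaf on a cooriented curve has a holonomy across each arc, in the direction of the coorientation. Casals and Li \cite{CL} showed that holonomies along positive paths, those that respect all the coorientations, are regular on the entire moduli space, where they may cease to be invertible. We borrow their language of positive holonomies to count points. For a plabic graph, the positive holonomies can be recorded by linear algebra at every point of the moduli space, and their ranks stratify it. We compute the size of these strata and identify the total with the top HOMFLY coefficient. Some strata turn out to be too large to fit in the cluster variety, and some strata of the cluster variety are missing.

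\subsection{Scientific context}
Let $G$ be a connected plabic graph with $n$ interior faces. Its quiver $Q_G$ has a vertex for each interior face. It has an arrow across each bicolored edge lying between interior faces, with the white endpoint on its left. The graph is \emph{simple} if $Q_G$ has no loops and no oriented $2$-cycles. The strands of $G$ define a link $L_G\subset S^3$, see \cite{FPST,GL,STWZ} and Subsection \ref{ssec:fronts}. We normalize the HOMFLY polynomial by
\[
aP(L_+)-a^{-1}P(L_-)=zP(L_0),\qquad P(\text{unknot})=1 .
\]
Let $\Ptop(L;q)$ be its term of top degree in $a$, evaluated at $a=q^{-1/2}$ and $z=q^{1/2}-q^{-1/2}$.

Let $Q$ be a locally acyclic quiver \cite{Mu} with $n$ vertices. Add $m$ frozen vertices so that the exchange matrix has full rank over $\Z$. The resulting cluster variety is irreducible of dimension $n+m$, and $R(Q;q)$ denotes its number of $\Fq$-points divided by $(q-1)^m$. This depends only on the mutation class of $Q$. If $Q$ is acyclic, then \cite{LS} gives
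\begin{equation}\label{eq:LS}
R(Q;q)=\sum_{S}q^{|S|}(q-1)^{n-2|S|},
\end{equation}
where $S$ runs over the sets of pairwise non-adjacent vertices. In particular $R(Q;q)=q^n+O(q^{n-2})$ for such $Q$. For connected graphs, the main conjecture of \cite{GL} reads as follows.

\begin{conj*}[Galashin--Lam]
If $G$ is simple, then $\Ptop(L_G;q)=R(Q_G;q)$.
\end{conj*}

Galashin and Lam proved it for leaf recurrent graphs, a class that contains reduced plabic graphs and plabic fences. Schwartz \cite{Sc} showed that the whole HOMFLY polynomial is determined by $Q_G$ when $Q_G$ is a forest. In the negative direction, Casals \cite{Ca} used HOMFLY polynomials to refute a different conjecture, from \cite{FPST}, on move equivalence of plabic graphs with mutation equivalent quivers.

\subsection{Main result}

\begin{thm}[``The conjecture is false'']\label{thm:main}
There exist connected simple plabic graphs $G$ with locally acyclic quivers and each of the following properties.
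\begin{enumerate}[(i)]
\item $Q_G$ has type $A_5$, and $\Ptop(L_G;q)>R(Q_G;q)$ for all large $q$.
\item For any given $k\geq3$, the quiver $Q_G$ is mutation equivalent to a tree with $n=2k+3$ vertices, and $\Ptop(L_G;q)$ has degree at least $n+k-2$. For $k=3$ the quiver can be taken of type $A_9$.
\item $G$ is $2$-connected, $Q_G$ has type $\widetilde D_4$, and $\Ptop(L_G;q)<R(Q_G;q)$ for all prime powers $q$.
\item $\Ptop(L_G;q)$ has degree greater than $n$, and every trivalent graph that is move equivalent to $G$ has the same quiver as $G$, and is therefore simple.
\end{enumerate}
Moreover, there are two connected simple plabic graphs with isomorphic quivers and different $\Ptop$.
\end{thm}

Theorem \ref{thm:main} is proven in Subsection \ref{ssec:proof}. By (i) and (iii), neither inequality survives. By (iv), it does not help to require simplicity of the whole move equivalence class. By the last assertion, no other function of the quiver can replace $R$.

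The theorem is deduced from the following formula, which does not assume that $G$ is simple. Here $\M(G)$ is the groupoid of sheaves over $\Fq$ in Definition \ref{def:sheaves}. Holonomy pairs are the explicit pairs of quiver representations in Definition \ref{def:pair}, and the integers $\chi$ and $\sigma$ depend only on their dimension vectors.

\begin{thm}[``What the top coefficient counts'']\label{thm:formula}
For every connected plabic graph $G$ and every prime power $q$,
\[
\frac{\Ptop(L_G;q)}{q-1}=\sum_{F\in\M(G)}\frac1{|\Aut F|}
=\sum_{(K,C)}\frac{q^{\chi(C,K)}(1-q^{-1})^{\sigma(K,C)}}{|\Aut K|\,|\Aut C|},
\]
where the sums run over isomorphism classes of sheaves and of holonomy pairs.
\end{thm}

Part of this sum can be read off from the graph. Let $S$ be a set of interior faces and $U$ a set of white vertices. We call $(S,U)$ \emph{admissible} if every face incident to a vertex of $U$ lies in $S$, and every edge with faces of $S$ on both sides has its white endpoint in $U$. Set $\delta=\sum_{w\in U}\deg w$ and
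\begin{equation}\label{eq:wt}
\wt(S,U):=q^{|S|+2|U|-\delta}\,(q-1)^{n+\delta-2|S|-2|U|}\prod_{w\in U}\phi_{\deg w}(q),
\qquad \phi_d(q):=\frac{q^{d-1}+(-1)^d}{q+1}.
\end{equation}

\begin{cor}[``Degenerate holonomies contribute'']\label{cor:main}
For every connected plabic graph $G$ and every prime power $q$,
\[
\Ptop(L_G;q)\geq\sum_{(S,U)\ \mathrm{admissible}}\wt(S,U).
\]
\end{cor}

The terms with $U=\emptyset$ are those in \eqref{eq:LS}. If the vertices in $U$ have degree at least two, then $\wt(S,U)$ has degree $n+\delta-|S|-2|U|$, and this can exceed $n$.

\begin{remark}
An identity between counts of sheaves and HOMFLY coefficients is to be expected from \cite{HR,NRSS,Ru,STZ}. Those works relate $\Z$-graded objects to $\Z$-graded rulings, and the HOMFLY polynomial to $\Z/2$-graded rulings, for fronts without vertical tangencies. The strands of a plabic graph do have vertical tangencies. We give a direct proof, which requires no comparison of gradings.
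\end{remark}

\subsection{Outline of the argument}
The proof has three ingredients.
\begin{enumerate}
\item A global resolution. Every sheaf in $\M(G)$ is a two-term complex built from a family of vector spaces with two complete flags. This is Proposition \ref{prop:flags}. No result of \cite{CL} is needed in the proofs.
\item A sweep of the plane by vertical lines. The count of flags and the link are computed by the same operators on Hecke algebras. This is Section \ref{sec:homfly}. For braids, this use of flags is classical, cf.~\cite{STZ}.
\item A local model. The positive holonomies are injective in degree $0$ and surjective in degree $1$. In Section \ref{sec:plabic} we count their possible degenerations at each vertex and edge of $G$, and we assemble the local counts into global strata.
\end{enumerate}

\noindent\textbf{Notation}: We write $\kk=\Fq$. For a groupoid $\M$ with finitely many isomorphism classes and finite automorphism groups, $\#\M$ is the sum of $1/|\Aut F|$ over isomorphism classes. The length of a permutation $\pi$ is $\ell(\pi)$.

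\section{Fronts, sheaves and positive holonomies}\label{sec:sheaves}

This section introduces the links and sheaves that we count, in Subsections \ref{ssec:fronts} and \ref{ssec:sheaves}. Subsection \ref{ssec:flags} describes the sheaves in terms of flags.

\subsection{Fronts and their links}\label{ssec:fronts}
A \emph{front} $\Phi$ is a finite union of closed cooriented immersed curves in an open disk of $\R^2_{x,y}$, with only transverse double points. The coorientation points to the \emph{positive side}. Recording the unit conormal $(\xi,\eta)$ at each point lifts $\Phi$ to a link
\[
L_\Phi\subset S^3=\partial(D^2_{x,y}\times D^2_{\xi,\eta}).
\]
This is the link of an oriented divide \cite{GI}. We orient the curves so that the positive side is on their left.

The link of a plabic graph is unchanged by contracting or expanding unicolored edges, by inserting bivalent vertices, and by adding or removing tails, i.e.~legs to the boundary \cite{FPST,GL}. We therefore take $G$ to be a connected bipartite plane graph, with multiple edges allowed. Its bounded faces are the interior faces. The strands of $G$ form a front with one double point on each edge, one arc in each corner, and one region for each vertex and each face. We coorient it from white regions to faces and from faces to black regions. The link of this front is $L_G$. As in \cite{GL}, we orient $S^3$ so that a graph with one interior face gives the positive Hopf link.

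\subsection{Sheaves and positive holonomies}\label{ssec:sheaves}

\begin{definition}\label{def:sheaves}
Let $\M(\Phi)$ be the groupoid of objects $F$ in the derived category of sheaves of $\kk$-vector spaces on $\R^2$ which are constructible with respect to $\Phi$ and satisfy the following conditions.
\begin{enumerate}[(S1)]
\item $F$ vanishes on the unbounded region.
\item The generization map from an arc to the region on its negative side is a quasi-isomorphism. So is the one from a double point to the quadrant on the negative side of both branches. Thus each arc carries a map $F_-\to F_+$ from its negative side to its positive side, its \emph{positive holonomy}.
\item The cone of each positive holonomy is $\kk$, in degree $0$.
\item At each double point, the square of positive holonomies has acyclic total complex.
\end{enumerate}
If $\Phi$ is the front of $G$, we write $\M(G)$.
\end{definition}

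These are the compactly supported sheaves of microlocal rank one with singular support on the Legendrian lift of $\Phi$, see \cite[Section 3]{STZ}.

\subsection{A global resolution by flags}\label{ssec:flags}
Assume that $\Phi$ is generic with respect to $x$. A \emph{tip} is a point with vertical tangent. A tip is \emph{black} if the curve bends toward its positive side, and \emph{white} otherwise. A value of $x$ is \emph{critical} if the corresponding vertical line contains a tip or a double point. Each such line contains only one.

Any other vertical line meets $m$ \emph{up-arcs}, whose positive side is above them, and the same number $m$ of \emph{down-arcs}. We number the up-arcs from below and the down-arcs from above.

\begin{definition}\label{def:flagdatum}
A \emph{flag datum} assigns to each interval of non-critical values an $m$-dimensional vector space $V$ with two complete flags $A_\bullet$ and $B_\bullet$. The step $A_{i-1}\subset A_i$ is attached to the $i$th up-arc, and $B_{j-1}\subset B_j$ to the $j$th down-arc. At each critical value we are given the following.
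\begin{enumerate}[(F1)]
\item If an up-arc crosses a down-arc, an identification of the two triples $(V,A,B)$.
\item If the up-arcs $i$ and $i+1$ cross, an identification of the two spaces under which $A_i$ changes and all other members of both flags agree. Crossings of down-arcs act likewise on $B$.
\item At a black tip, an identification of the smaller space with a hyperplane in the larger one. The flags of the larger space induce those of the smaller, and they first leave the hyperplane at the two arcs of the tip.
\item At a white tip, an identification of the smaller space with the quotient of the larger one by a line. The flags of the larger space induce those of the smaller, and they first contain the line at the two arcs of the tip.
\end{enumerate}
\end{definition}

A flag datum defines a sheaf $\mathcal V$ on $\R^2$ that is pulled back from the $x$-axis. Its stalk at a critical value is the smaller space in case (F3) and the larger space in case (F4). It also defines subsheaves $\mathcal A,\mathcal B\subset\mathcal V$. Their stalks at a point are $A_i$ and $B_j$, where $i$ is the number of up-arcs strictly below the point and $j$ is the number of down-arcs strictly above it. On a critical line, we count the branches of a double point separately, a white tip as one arc of each kind, and a black tip not at all.

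\begin{prop}\label{prop:flags}
Sending a flag datum to the complex $[\mathcal A\oplus\mathcal B\to\mathcal V]$, in degrees $0$ and $1$, is an equivalence from the groupoid of flag data to $\M(\Phi)$.
\end{prop}

\begin{proof}
Let $F\in\M(\Phi)$. Convolve $F$ in the $y$-direction with the exact sequence
\[
0\to\kk_{(0,\infty)}\oplus\kk_{(-\infty,0)}\to\kk_{\R}\to\kk_{\{0\}}\to0 .
\]
This presents $F$, functorially, as the cone of a map $F^<\oplus F^>\to F^{\R}$. The stalks of these three complexes at $(x,y)$ are the compactly supported cohomologies of $F$ on $\{x\}\times(-\infty,y)$, on $\{x\}\times(y,\infty)$ and on $\{x\}\times\R$.

As $y$ increases past $y_0$, the stalk of $F^<$ changes by
\[
R\Gamma_c([y_0,y_0+\varepsilon),F)=\operatorname{Cone}(F_{y_0}\to F_{y_0+\varepsilon})[-1].
\]
By (S2) and (S3), this is $\kk[-1]$ for each up-arc that is passed. The same argument applies to $F^>$ and the down-arcs. Hence the three complexes are sheaves $\mathcal A,\mathcal B,\mathcal V$ placed in degree $1$, the maps to $\mathcal V$ are injective, and $F\simeq[\mathcal A\oplus\mathcal B\to\mathcal V]$. On a non-critical line we obtain two complete flags.

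Now consider a critical value $x_0$. By proper base change, the cones of the generization maps from $x_0$ to $x_0\pm\varepsilon$ are computed near the tip or double point. They contribute to $\mathcal V$, and to $\mathcal A$ and $\mathcal B$ when the relevant half-line contains that point. There are four cases.
\begin{itemize}
\item If an up-arc crosses a down-arc, one cone vanishes by (S2), and the other is a shift of the total complex in (S4). So (S4) is equivalent to (F1).
\item If two up-arcs cross, both cones vanish by (S2), and $\mathcal B$ and $\mathcal V$ are constant near the point. Condition (S4) then says that $0\to A_{i-1}\to A_i\oplus A_i'\to A_{i+1}\to0$ is exact, that is, $A_i\neq A_i'$. Two down-arcs are treated in the same way. This is (F2).
\item At a black tip, the cone vanishes on the side with fewer arcs. On the other side it is the compactly supported cohomology $\kk[-1]$ of an open interval. This gives (F3).
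\item At a white tip, the cone vanishes on the side with more arcs. On the other side it is $\kk$. This gives (F4).
\end{itemize}

Conversely, for any flag datum the complex $[\mathcal A\oplus\mathcal B\to\mathcal V]$ satisfies (S1)--(S3) by construction, and (S4) by (F1) and (F2). On a half-line $(-\infty,y)$, the map $\mathcal B\to\mathcal V$ is an isomorphism on $R\Gamma_c$, and $R\Gamma_c$ of $\mathcal A$ is its stalk at $y$ placed in degree $1$. So the convolution above recovers $\mathcal A$, and likewise $\mathcal B$ and $\mathcal V$. The two constructions are therefore mutually inverse.
\end{proof}

\begin{remark}
Over a face $f$ of a plabic graph, $A_i\oplus B_j\to V$ is a square matrix. Its determinant is regular on the whole moduli space, in accordance with \cite{CL}, and it vanishes exactly when $F_f\neq0$. The initial torus is the locus where all these determinants are nonzero. On the large strata of Section \ref{sec:plabic} they all vanish identically.
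\end{remark}

\section{Flags and the HOMFLY polynomial}\label{sec:homfly}

This section proves the first equality in Theorem \ref{thm:formula}, for arbitrary fronts. Subsection \ref{ssec:hecke} introduces the necessary operators on Hecke algebras, and Subsection \ref{ssec:sweep} applies them to the link and to the flags.

\subsection{Operators on Hecke algebras}\label{ssec:hecke}
For a link diagram $D$ of writhe $\wri(D)$, set
\[
\langle D\rangle:=a^{\wri(D)}\,\frac{a-a^{-1}}{z}\,P(D).
\]
Then $\langle D_+\rangle-\langle D_-\rangle=z\langle D_0\rangle$, a positive curl contributes $a$, and a split circle contributes $(a-a^{-1})/z$.

Modulo these relations, tangles with $m$ incoming ends at the bottom and $m$ outgoing ends at the top form the Hecke algebra $\cH_m$ \cite{MT}. We write products from bottom to top. The negative permutation braids $N_\pi$, $\pi\in S_m$, form a basis, and the positive crossing $T_i$ acts by
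\begin{equation}\label{eq:hecke}
N_\pi T_i=\begin{cases}N_{\pi s_i}+zN_\pi&\text{if }\ell(\pi s_i)>\ell(\pi),\\ N_{\pi s_i}&\text{otherwise,}\end{cases}
\end{equation}
and similarly on the other side. If $\tau$ denotes the coefficient of $N_1$, then $\tau(N_{\pi^{-1}}N_\rho)$ is $1$ for $\pi=\rho$ and $0$ otherwise.

For $\pi\in S_m$, let $\hat\pi\in S_{m+1}$ be obtained by adding a strand from the bottom left to the top right. Thus $\ell(\hat\pi)=\ell(\pi)+m$. Define $\iota:\cH_m\to\cH_{m+1}$ and $\epsilon:\cH_{m+1}\to\cH_m$ by
\[
\iota(N_\pi)=N_{\hat\pi},\qquad \epsilon(N_{\hat\pi})=N_\pi,\qquad \epsilon(N_\rho)=0\ \text{ for all other }\rho .
\]

\begin{lemma}\label{lem:ops}
\begin{enumerate}[(a)]
\item Adding a strand from the bottom left to the top right, under everything, acts as $\iota$.
\item Joining the top right end to the bottom left end, over everything, acts as $az^{-1}\epsilon+O(a^{-1})$.
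\end{enumerate}
Each operation changes the writhe by $-m$.
\end{lemma}

\begin{proof}
In (a), the new strand can be drawn to cross each strand of $N_\pi$ once, and these crossings are negative.

For (b), let $N_\gamma$ be the braid in which the last strand moves to the first position, passing over the others. The operation is $X\mapsto\cl(N_\gamma X)$, where $\cl$ closes the last strand on the right. If $\rho\in S_m$, then $\cl(N_\rho)=z^{-1}(a-a^{-1})N_\rho$. Otherwise $\rho$ has a reduced word containing $s_m$ exactly once, closing creates a negative curl, and $\cl(N_\rho)=O(a^{-1})$. So, up to $O(a^{-1})$, the coefficient of $N_\pi$ in $\cl(N_\gamma X)$ is
\[
az^{-1}\tau(N_{\pi^{-1}}N_\gamma X)=az^{-1}\tau(N_{\hat\pi^{-1}}X).
\]
This is $az^{-1}$ times the coefficient of $N_{\hat\pi}$ in $X$.
\end{proof}

Rotating tangles by a half turn about the vertical axis preserves the signs of crossings. It gives a second version of Lemma \ref{lem:ops}, for the other diagonal and with over and under exchanged. We denote the corresponding operators by $\iota'$ and $\epsilon'$.

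\subsection{Sweeping the plane}\label{ssec:sweep}

\begin{thm}\label{thm:count}
If $\M(\Phi)$ is nonempty, then $\Ptop(L_\Phi;q)=(q-1)\,\#\M(\Phi)$.
\end{thm}

\begin{proof}
\emph{Step 1: the link.} For non-critical $x_0$, the subset $\{x\leq x_0\}\subset S^3$ is a ball. We identify it with a ball in $(y,\xi,\eta)$-space on which $x$ is a radial coordinate. Project along $\xi$, with $y$ increasing to the right, $\eta$ increasing upward, and smaller $\xi$ lying over. The part of $L_\Phi$ in this ball becomes an element of $\cH_m$. Its top ends are the up-arcs and its bottom ends are the down-arcs, both ordered by $y$.

An up-arc of slope $s$ has conormal proportional to $(-s,1)$, and a down-arc has conormal proportional to $(s,-1)$. Therefore a crossing of two up-arcs multiplies the tangle by a positive crossing at the top, and a crossing of two down-arcs does so at the bottom. This agrees with our orientation of $S^3$. A crossing of an up-arc with a down-arc has no effect.

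At a black tip where two arcs are born, the conormal has $\xi>0$, so a strand is added under everything. This is the operation of Lemma \ref{lem:ops}(a), followed by crossings that move the two new ends to their actual positions. These crossings are positive, because the new strand is underneath and runs to the left as it rises through them. At a black tip where two arcs die, the conormal has $\xi<0$, so two ends are joined over everything. This amounts to positive crossings that move these ends to the top right and the bottom left, followed by the operation of Lemma \ref{lem:ops}(b). White tips are the rotated versions.

We obtain a diagram $D$ of $L_\Phi$ with, say, $N$ births and $N$ deaths. Let $\Theta\in\Z[z]$ be the result of applying the corresponding sequence of operators $T_i,\iota,\iota',\epsilon,\epsilon'$ to $1\in\cH_0$. By Lemma \ref{lem:ops},
\begin{equation}\label{eq:top}
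P(L_\Phi)=a^{N-1-\wri(D)}z^{1-N}\,\Theta+\text{terms of lower degree in }a .
\end{equation}

\emph{Step 2: the flags.} A basis adapted to both $A_\bullet$ and $B_\bullet$ matches the down-arcs with the up-arcs. This matching is a permutation $\pi$, and it is the identity when the flags are opposite. Let $\nu_x(\pi)$ be the cardinality of the groupoid of flag data on $(-\infty,x]$ whose last pair of flags has permutation $\pi$. Set
\[
\Psi_x:=\sum_\pi\nu_x(\pi)\,q^{\ell(\pi)/2}N_\pi,\qquad z=q^{1/2}-q^{-1/2}.
\]
We follow $\Psi_x$ through the critical values. Nothing changes in case (F1).

In case (F2), there are $q+1$ subspaces between $A_{i-1}$ and $A_{i+1}$. One of them gives the longer of $\pi$ and $\pi s_i$, and the other $q$ give the shorter. By \eqref{eq:hecke}, $\Psi$ is replaced by $q^{1/2}\Psi T_i$. For down-arcs it is multiplied on the other side.

In case (F3), let $V'\subset V$ be the hyperplane and $m=\dim V'$. Fix a flag in $V'$ and consider the flags in $V$ that induce it. Exactly one of them first leaves $V'$ at step $m+1$. Those that first leave $V'$ at step $i$ are obtained, each in exactly one way, by changing the $i$th member of one that first leaves at step $i+1$. Thus (F3) is equivalent to the extreme case $A_m=B_m=V'$ combined with moves (F2), and these moves are the positive crossings that accompany the tip in Step 1.

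In the extreme case, the larger pair of flags has permutation $\hat\pi$, where $\pi$ is that of the smaller pair. At a birth, the larger triple is unique up to isomorphism, and it has $q^m(q-1)$ automorphisms that fix $V'$ pointwise. So
\[
\Psi\longmapsto q^{-m/2}(q-1)^{-1}\iota(\Psi).
\]
At a death, $V'$ exists exactly when the permutation has the form $\hat\pi$, and it is then unique. So
\[
\Psi\longmapsto q^{-m/2}\epsilon(\Psi).
\]
Case (F4) is dual, with extreme case $A_1=B_1$ and operators $\iota'$ and $\epsilon'$.

In every case the exponent of $q^{1/2}$ is the change in writhe. By Proposition \ref{prop:flags},
\[
\#\M(\Phi)=q^{\wri(D)/2}(q-1)^{-N}\,\Theta .
\]
Hence $\Theta\neq0$, and the first term of \eqref{eq:top} is the top term. Substituting $a=q^{-1/2}$ and using $q^{1/2}z=q-1$ completes the proof.
\end{proof}

\section{Degenerate holonomies on plabic graphs}\label{sec:plabic}

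This section proves the results in the introduction. Subsection \ref{ssec:pairs} completes the proof of Theorem \ref{thm:formula}, and Subsection \ref{ssec:local} proves Corollary \ref{cor:main}. The counterexamples are constructed in Subsection \ref{ssec:examples}, and Theorem \ref{thm:main} is proven in Subsection \ref{ssec:proof}.

\subsection{The general formula}\label{ssec:pairs}
Let $Z$ be the cell decomposition dual to the front of $G$. It has a vertex for each region and an oriented edge $s\to t$ for each arc. It has a square for each edge $e$ of $G$, whose source is the white endpoint $w$ of $e$, whose sink is the black endpoint $b$, and whose other corners are the two adjacent faces $f,f'$.

A \emph{representation} of $Z$ consists of finite-dimensional vector spaces at the vertices, zero at the outer face, and linear maps along the edges such that all squares commute. Since $G$ is connected, all bounded regions are disks. So representations of $Z$ are the same as constructible sheaves satisfying (S1) and (S2).

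For two such sheaves $C$ and $K$, the groups $\Ext^*(C,K)$ can be computed cell by cell. Near a $j$-cell, the sheaves are representations of the poset $\{0<1\}^j$. Relative to its boundary, the cell contributes in degree $j$ the maps from $C$ at its source to $K$ at its sink. Hence $\Ext^*(C,K)$ is the cohomology of
\begin{equation}\label{eq:ext}
\bigoplus_{\text{regions }r}\Hom(C_r,K_r)\longrightarrow\bigoplus_{s\to t}\Hom(C_s,K_t)\longrightarrow\bigoplus_{e}\Hom(C_w,K_b).
\end{equation}
We write $\chi(C,K)$ for its Euler characteristic.

\begin{definition}\label{def:pair}
A \emph{holonomy pair} is a pair $(K,C)$ of representations of $Z$ satisfying the following conditions.
\begin{enumerate}[(H1)]
\item For each arc $s\to t$, the map $K_s\to K_t$ is injective and the map $C_s\to C_t$ is surjective. The cokernel of the first and the kernel of the second have total dimension one.
\item For each edge $e$, the complexes $K_w\to K_f\oplus K_{f'}\to K_b$ and $C_w\to C_f\oplus C_{f'}\to C_b$ are exact in the middle.
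\end{enumerate}
\end{definition}

By (H1), $\dim K-\dim C$ equals $-1$ on white vertices, $0$ on faces and $1$ on black vertices. Set
\[
d_f=\dim K_f,\qquad r_w=\dim K_w,\qquad r_b=\dim C_b .
\]
Then (H1) gives
\begin{equation}\label{eq:ineq}
r_v\leq d_f\leq r_v+1\qquad\text{for every vertex $v$ on a face $f$}.
\end{equation}
We say that $v$ is \emph{raised} if $r_v>0$. Vertices on the outer face are never raised. By (H2), the spaces $\ker(C_w\to C_f\oplus C_{f'})$ and $\coker(K_f\oplus K_{f'}\to K_b)$ both have dimension
\begin{equation}\label{eq:sigma}
\sigma_e:=r_w+r_b+1-d_f-d_{f'},
\end{equation}
and this is $0$ or $1$ by (H1). We set $\sigma(K,C)=\sum_e\sigma_e$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
By Proposition \ref{prop:flags}, an object $F\in\M(G)$ has only two cohomology sheaves, $K=\cH^0F$ and $C=\cH^1F$. It is therefore determined by a class $\zeta\in\Ext^2(C,K)$, up to the action of $\Aut K\times\Aut C$. The group $\Aut F$ is an extension of the stabilizer of $\zeta$ by $\Ext^1(C,K)$.

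We determine which triples $(K,C,\zeta)$ occur. By the long exact sequence of a cone, (S3) is equivalent to (H1). The total complex in (S4) has a spectral sequence whose two rows are the complexes in (H2). Its only possible higher differential is the map
\[
\zeta_e:\ker(C_w\to C_f\oplus C_{f'})\longrightarrow\coker(K_f\oplus K_{f'}\to K_b)
\]
induced by $\zeta$. So (S4) holds if and only if (H2) holds and $\zeta_e\neq0$ for every edge with $\sigma_e=1$. The linear map $\zeta\mapsto(\zeta_e)_e$ is surjective, because $\Ext^2(C,K)$ is a quotient of the last term of \eqref{eq:ext}. Thus the allowed classes form a fraction $(1-q^{-1})^{\sigma(K,C)}$ of $\Ext^2(C,K)$.

Next, $\Hom(C,K)=0$. Indeed, the positive holonomies of the image of a morphism $C\to K$ are both injective and surjective, and this image vanishes on the outer face. Consequently $|\Ext^2(C,K)|/|\Ext^1(C,K)|=q^{\chi(C,K)}$, and the second equality of the theorem follows.

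Finally, there is a holonomy pair with all $d_f$ and $r_v$ equal to zero. So $\M(G)$ is nonempty, and Theorem \ref{thm:count} gives the first equality.
\end{proof}

\subsection{Explicit count near raised white vertices}\label{ssec:local}
Consider a holonomy pair with no raised black vertex. By \eqref{eq:ineq}, all $d_f$ and $r_w$ are at most one. Let $S$ be the set of faces with $d_f=1$, and let $U$ be the set of raised vertices. By \eqref{eq:ineq} and \eqref{eq:sigma}, the pair $(S,U)$ is admissible.

\begin{prop}\label{prop:weight}
Let $(S,U)$ be admissible. The holonomy pairs with no raised black vertex and with these sets $S$ and $U$ contribute exactly $\wt(S,U)$ to $\Ptop(L_G;q)$.
\end{prop}

\begin{proof}
Let $n_\circ$, $n_\bullet$ and $E$ be the numbers of white vertices, black vertices and edges, so that $n=E-n_\circ-n_\bullet+1$. Let $\kappa$ be the total number of white corners of the faces in $S$, which equals their total number of black corners. The conditions on $K$ and on $C$ are independent, so we count them separately.

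The representation $K$ has rank one on $S$, on $U$ and on the black vertices, and it is zero elsewhere. Conditions (H1) and (H2) say only that the maps between these lines are invertible. So $K$ is a rank one local system on the subcomplex of $Z$ spanned by these vertices. This subcomplex has $\kappa+\delta$ edges and $\delta$ squares. It is planar, hence homotopy equivalent to a graph. The groupoid of such $K$ therefore has cardinality
\[
(q-1)^{\kappa-|S|-|U|-n_\bullet}.
\]

The representation $C$ has rank two on $U$, rank one on the other white vertices and on $S$, and it is zero elsewhere. Each of the $\kappa$ white corners of $S$ carries a nonzero linear form, and there are no commutativity relations. Condition (H2) says that the forms in consecutive corners of a vertex $w\in U$ are linearly independent. The number of cyclic sequences of $d$ points in $\mathbb P^1(\Fq)$ with consecutive points distinct is
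\[
q^d+(-1)^dq=q(q+1)\phi_d(q).
\]
Since $|\mathrm{GL}_2(\Fq)|=q(q+1)(q-1)^2$, the groupoid of such $C$ has cardinality
\[
(q-1)^{\kappa-|S|-|U|-n_\circ}\prod_{w\in U}\phi_{\deg w}(q).
\]

The three terms of \eqref{eq:ext} have dimensions $|S|+2|U|$, $2\kappa+\delta$ and $E+\delta$. Thus $\chi=|S|+2|U|+E-2\kappa$. The edges with $\sigma_e=1$ are those adjacent to no face of $S$, so $\sigma=E-2\kappa+\delta$. Therefore
\[
q^{\chi}(1-q^{-1})^{\sigma}=q^{|S|+2|U|-\delta}(q-1)^{E-2\kappa+\delta}.
\]
Multiplying this by the two cardinalities and by $q-1$ gives \eqref{eq:wt}.
\end{proof}

All terms in Theorem \ref{thm:formula} are positive, so Proposition \ref{prop:weight} proves Corollary \ref{cor:main}. It also shows that equality holds there whenever no black vertex can be raised.

\subsection{The examples}\label{ssec:examples}
Each example is bounded by a hexagon, whose vertices are three black vertices $b_1,b_2,b_3$ alternating with three bivalent white vertices. To obtain a trivalent plabic graph, attach a tail at each bivalent vertex and expand the vertices of higher degree into unicolored trees. This changes neither the link nor the quiver.

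\subsubsection{The graphs $G(k_1,k_2,k_3)$}
Join a central white vertex $w$ to $b_1,b_2,b_3$. This creates three faces $c_1,c_2,c_3$. A \emph{petal} in $c_i$ is a black vertex placed in that face and joined to $w$ by three parallel edges. It creates two bigon faces. Let $G(k_1,k_2,k_3)$ have $k_i$ petals in $c_i$, side by side, and set $k=k_1+k_2+k_3$. Then
\[
n=2k+3,\qquad \deg w=3k+3 .
\]
The quiver is the oriented triangle on $c_1,c_2,c_3$, with $k_i$ further oriented triangles attached at $c_i$. In particular the graph is simple.

As a check, take $k=0$. No black vertex can be raised, and Proposition \ref{prop:weight} gives
\[
\Ptop=(q-1)^3+3q(q-1)+\frac{q^2}{q-1}.
\]
This is \eqref{eq:LS} in type $A_3$, as predicted by \cite{GL}.

\subsubsection{The graph $H$}
Inside the hexagon place a white vertex $w_1$, a black vertex $b$ and a white vertex $w_2$. Join $w_1$ to $b_1$ and to $b_2$, and join $w_2$ to $b_3$. Join $b$ to each of $w_1$ and $w_2$ by two parallel edges. The resulting graph $H$ is $2$-connected and has five interior faces:
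\begin{itemize}
\item the face $f_1$ between the edges $w_1b_1$ and $w_1b_2$;
\item the bigon $f_2$ between $w_1$ and $b$, and the bigon $f_3$ between $b$ and $w_2$;
\item two faces $c$ and $c'$, each incident to $w_1$, $b$ and $w_2$, and separated by the edge $w_2b_3$.
\end{itemize}
With a suitable labeling of $c$ and $c'$, the arrows of $Q_H$ are
\[
c\to f_1\to c',\qquad c'\to f_2\to c,\qquad c\to f_3\to c',\qquad c'\to c .
\]
In particular $H$ is simple.

\subsection{Proof of Theorem \ref{thm:main}}\label{ssec:proof}
Let $G=G(k_1,k_2,k_3)$. Every edge between two interior faces is incident to $w$. So the pair consisting of all interior faces and $U=\{w\}$ is admissible, and its weight is
\[
q^{2-k}(q-1)^{k-2}\phi_{3k+3}(q)=q^{3k+1}+O(q^{3k}).
\]
The pairs $(\emptyset,\emptyset)$ and $(\{f\},\emptyset)$ contribute $(q-1)^n+nq(q-1)^{n-2}=q^n+O(q^{n-2})$. By Corollary \ref{cor:main},
\begin{equation}\label{eq:lower}
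\Ptop(L_G;q)\geq\big(q^n+O(q^{n-2})\big)+\big(q^{3k+1}+O(q^{3k})\big),\qquad 3k+1=n+k-2 .
\end{equation}
Mutation at one bigon of a petal turns the corresponding triangle of $Q_G$ into a path of length two attached at $c_i$. For $G(k,0,0)$, do this for every petal and then mutate at $c_2$. The result is a tree, with $k+1$ legs of length two.

\smallskip
\emph{Part (i).} For $G(1,0,0)$ this tree is the path $A_5$. By \eqref{eq:LS}, $R(Q_G;q)=q^5+O(q^3)$. By \eqref{eq:lower}, $\Ptop(L_G;q)\geq q^5+q^4+O(q^3)$.

\smallskip
\emph{Part (ii) and the last assertion.} Apply \eqref{eq:lower} to $G(k,0,0)$. For $k=3$ we may instead use $G(1,1,1)$. Its quiver is that of a triangulation of a $12$-gon, so it has type $A_9$. The same quiver is the quiver of the reduced plabic graph associated with this triangulation. For the reduced graph $\Ptop$ has degree $9$ by \cite{GL}, whereas for $G(1,1,1)$ it has degree at least $10$.

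\smallskip
\emph{Part (iii).} Mutating $Q_H$ at $f_1$, then $f_3$, then $c$ gives the star with center $c$ and four leaves. So $Q_H$ has type $\widetilde D_4$, and \eqref{eq:LS} gives
\[
R(Q_H;q)=(q-1)^5+5q(q-1)^3+6q^2(q-1)+\frac{4q^3}{q-1}+\frac{q^4}{(q-1)^3}.
\]

We claim that no black vertex of $H$ can be raised. The only candidate is $b$, so suppose that $r_b>0$. The faces $c$ and $c'$ contain both $b$ and a vertex of the hexagon. By \eqref{eq:ineq}, $r_b=d_c=d_{c'}=1$ and $r_{w_2}\leq1$. At the edge $w_2b_3$, equation \eqref{eq:sigma} forces $r_{w_2}=1$ and $\sigma_e=0$. Hence
\[
C_{w_2}\longrightarrow C_c\oplus C_{c'}
\]
is injective. On the other hand, $C_c\to C_b$ and $C_{c'}\to C_b$ are isomorphisms. The composites from $C_{w_2}$ to $C_b$ through $C_c$ and through $C_{c'}$ are equal, since both agree with the composite through $C_{f_3}$. So the two linear forms on the plane $C_{w_2}$ have the same kernel. This is a contradiction, and the claim follows.

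Therefore $\Ptop(L_H;q)$ is the sum of the weights of the admissible pairs. If $U\neq\emptyset$, then $c,c'\in S$, and the edge $w_2b_3$ forces $w_2\in U$. There are three cases.
\begin{itemize}
\item $U=\emptyset$. Then $S$ is $\{c\}$, $\{c'\}$, or a subset of $\{f_1,f_2,f_3\}$. The total weight is $(q-1)^5+5q(q-1)^3+3q^2(q-1)+q^3/(q-1)$.
\item $U=\{w_2\}$. Then $S=\{c,c',f_3\}$, and the weight is $q^2\phi_3=q^2(q-1)$.
\item $U=\{w_1,w_2\}$. Then $S$ contains all five faces, and the weight is $q^2(q-1)^{-2}\phi_3\phi_4=q^2(q-1)+q^3/(q-1)$.
\end{itemize}
Adding these,
\[
\Ptop(L_H;q)=(q-1)^5+5q(q-1)^3+5q^2(q-1)+\frac{2q^3}{q-1}<R(Q_H;q).
\]

\smallskip
\emph{Part (iv).} Take $G=G(2,2,2)$. By \eqref{eq:lower}, $\Ptop(L_G;q)$ has degree at least $19$, while $n=15$.

After one mutation in each petal, $Q_G$ is an oriented triangle with trees attached. We show by induction that each of its full subquivers is locally acyclic. A subquiver without leaves consists of isolated vertices and possibly the triangle, so it is mutation equivalent to an acyclic quiver. Otherwise, the arrow at a leaf lies on no bi-infinite path. Its endpoints are then a covering pair in the sense of \cite{Mu}, and local acyclicity follows from that of the two subquivers obtained by deleting either endpoint.

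It remains to examine the moves. Contractions, expansions and tail moves do not change the quiver, so it suffices to show that they never create a square face. A square face has four bicolored sides, and each side either carries an arrow or borders a boundary face. Each $c_i$ has six arrows, so it is never a square. Each bigon of a petal has two arrows. Its vertices are not joined to any boundary face by a unicolored path, and the moves above preserve this property. So it never borders a boundary face, and it is never a square either. \qed

\subsection{A comment on generality}
Theorem \ref{thm:count} applies to any oriented divide whose groupoid of sheaves is nonempty. Exchanging the two colors does not change the HOMFLY polynomial of $L_G$, so Corollary \ref{cor:main} also holds with black vertices in place of white ones.

The obstruction used above is local. Let $G$ be any connected simple plabic graph with locally acyclic quiver. Suppose that $w$ is a vertex of degree $d$, not on the outer face, that lies on $s$ distinct faces, and that every edge between two of these faces is incident to $w$. Then Corollary \ref{cor:main} gives a term of degree $n+d-s-2$ in addition to $(q-1)^n$. So the conjecture fails for $G$ as soon as $d\geq s+2$, whatever the rest of the graph may be.

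In each of our counterexamples, some oriented triangle of $Q_G$ is not the cycle around a vertex of $G$. It is thus missing from the natural potential of the graph, cf.~\cite{CG}. One may ask whether the identity of Galashin and Lam holds when $Q_G$ is locally acyclic and this potential is nondegenerate. We do not answer that question here.

\end{document}
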